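\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathscr{W}}

\title[Asymptotic periodicity of piecewise contractions]{A short proof of the asymptotic periodicity of typical piecewise contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_1,\ldots,\phi_n$ be Lipschitz contractions of an interval, and let $f$ coincide with $\phi_i$ on the $i$-th of $n$ consecutive subintervals. Nogueira, Pires and Rosales proved that if the points separating the subintervals avoid a null set, then $f$ has at most $n$ periodic orbits and these attract every point. We give a short, self-contained proof with an explicit null set. We also deduce their theorem on the family $f+\delta\pmod 1$, where $f$ is piecewise $\lambda$-affine and $|\lambda|<1$.
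\end{abstract}

\maketitle

\section{Introduction}

Fix $-1<\lambda<1$, a partition $0=c_0<c_1<\cdots<c_n=1$ and $b_1,\ldots,b_n\in\R$. The function $f:[0,1)\to\R$ that equals $\lambda x+b_i$ on $[c_{i-1},c_i)$ is called an \emph{$n$-interval piecewise $\lambda$-affine map}. It gives rise to the self-maps of $[0,1)$
\[
f_\delta=f+\delta\pmod 1,\qquad \delta\in\R .
\]
For $n=1$ and $\lambda>0$ these are the contracted rotations, which can be analysed through their rotation numbers (see Y.~Bugeaud \cite{B} and Y.~Bugeaud and J.-P.~Conze \cite{BC}). Their orbits accumulate on a periodic orbit for almost every $\delta$, although Cantor attractors do occur. For larger $n$, injectivity may fail and several attractors may coexist.

We write $\omega(x)$ for the set of limit points of the forward orbit of $x$, and we call a map \emph{asymptotically periodic} when each $\omega(x)$ is a periodic orbit. The words \emph{null}, \emph{full} and \emph{almost every} refer to the Lebesgue measure $\mu$. This article gives new proofs of two theorems of A.~Nogueira, B.~Pires and R.~A.~Rosales \cite{NPR}.

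\begin{theorem}\label{affine}
If $f$ is an $n$-interval piecewise $\lambda$-affine map and $|\lambda|<1$, then for almost every $\delta\in\R$ the map $f_\delta$ is asymptotically periodic and the number of its periodic orbits does not exceed $n+1$.
\end{theorem}

The 2016 preprint of \cite{NPR} states the bound $2n$, and the journal version states $n+1$. The second theorem allows arbitrary contracting branches. Let $I$ be $[0,1)$ or $\R$, with closure $\overline I$ and interior $\mathring I$. An \emph{iterated function system} (IFS) on $I$ is a list of maps $\phi_1,\ldots,\phi_n:\overline I\to\mathring I$, $n\ge2$, with Lipschitz constants less than $1$. Points $x_1<\cdots<x_{n-1}$ of $\mathring I$, together with $x_0=\inf I$ and $x_n=\sup I$, determine the \emph{piecewise contraction} $f:I\to I$ given by
\begin{equation}\label{pc}
f(x)=\phi_i(x)\quad\text{if } x_{i-1}\le x<x_i .
\end{equation}

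\begin{theorem}\label{main}
For every IFS $\phi_1,\ldots,\phi_n$ on $I$ there is a full set $W\subset \mathring I$ with the following property. Whenever $x_1<\cdots<x_{n-1}$ all belong to $W$, the map \eqref{pc} is asymptotically periodic and the number of its periodic orbits does not exceed $n$.
\end{theorem}

The proof in \cite{NPR} treats very strong contractions first, reaches Lipschitz constants below $\frac12$ by modifying the branches locally, and obtains the general case from an iterate of $f$. The periodic orbits are then counted by means of the preimages of the points $x_i$. A second approach was developed by J.~P.~Gaiv\~ao and A.~Nogueira \cite{GN}, J.~P.~Gaiv\~ao \cite{G}, and J.~P.~Gaiv\~ao and B.~Pires \cite{GP}. It bounds the number of itineraries of all the maps near a given parameter simultaneously, and then estimates the set of bad parameters locally. This gives exceptional sets of Hausdorff dimension zero \cite{G} and results in higher dimensions \cite{GP}. It requires more of the branches, which are increasing in \cite{GN}, injective or with finitely many extrema in \cite{G}, and bi-Lipschitz in \cite{GP}.

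Our proof never varies the parameters. We define the exceptional set at the outset, as the union of the null attractors of countably many systems of compositions of the $\phi_i$. A count carried out for the single map $f$ shows that one of these contains the attractor of $f$. Hence the points $x_i$ lie outside that attractor. The bound $n$ then follows because a connected graph with $n-1$ edges has at most $n$ vertices. Only forward images of intervals appear, so injectivity is irrelevant, and orbits leading from one point $x_i$ to another need not be excluded.

Several ingredients are borrowed, though all are proved here. Highly contractive systems and the translation used in Section~\ref{s:affine} come from \cite{NPR}, and our graph is a variant of the equivalence relation used there. Atoms, and the principle that an attractor missing the discontinuities is periodic, come from \cite{CB,CGMU}. Lemma~\ref{count} is a version of the zero-entropy estimates in \cite{GN,G}. The union in Section~\ref{s:E} imitates the standard proof that numbers whose digit sequences have low complexity form a null set. What we add is the use of this union in place of estimates uniform in the parameters, the count for arbitrary Lipschitz branches, and the inductive proof that the graph is connected.

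Section~\ref{s:E} constructs the exceptional set. Sections~\ref{s:ap} and~\ref{s:bound} establish asymptotic periodicity and the bound on a compact interval. Theorems~\ref{main} and~\ref{affine} are deduced in Sections~\ref{s:main} and~\ref{s:affine}, respectively.

\section{Highly contractive subsystems}\label{s:E}

Let $0<\rho<1$ and let $\Phi$ be a finite or countable set of $\rho$-Lipschitz maps $\R\to\R$. For $k\ge1$, let $\mathscr C_k$ be the set of compositions of $k$ members of $\Phi$. Call a nonempty finite set $\Psi\subset\mathscr C_k$ \emph{highly contractive} if $\rho^k\,\#\Psi<1$. For such a set and an integer $r\ge1$, put
\[
K(\Psi,r)=\bigcap_{m\ge1}\ \bigcup_{\psi_1,\ldots,\psi_m\in\Psi}\psi_m\circ\cdots\circ\psi_1\big([-r,r]\big).
\]
The \emph{exceptional set} $E$ of $\Phi$ is the union of the sets $K(\Psi,r)$ over all choices of $k$, $\Psi$ and $r$.

\begin{lemma}\label{null}
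The set $E$ is null and contains the fixed point of every map in $\bigcup_{k\ge1}\mathscr C_k$.
\end{lemma}

\begin{proof}
We have $\mu(K(\Psi,r))\le 2r(\rho^k\,\#\Psi)^m$ for every $m$, so $E$ is a countable union of null sets. If $h\in\mathscr C_k$ fixes $z$, then $\{h\}$ is highly contractive and $z\in K(\{h\},r)$ for $r\ge|z|$.
\end{proof}

\section{Asymptotic periodicity}\label{s:ap}

In this section and the next, we fix $n\ge1$, maps $\phi_1,\ldots,\phi_n\in\Phi$ and real numbers $x_0<\cdots<x_n$. We set $X=[x_0,x_n]$ and $X_i=[x_{i-1},x_i]$, and we call $x_1,\ldots,x_{n-1}$ the \emph{cuts}. We consider a map $f:X\to X$ under two assumptions:
\begin{itemize}
\item[(H1)] for each $x\in X$ there is an $i$ such that $x\in X_i$ and $f(x)=\phi_i(x)$;
\item[(H2)] no cut belongs to $E$.
\end{itemize}
Thus $f$ may take either of its one-sided limits at a cut. By continuity, $\phi_i(X_i)\subset X$.

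\begin{theorem}\label{ap}
The map $f$ is asymptotically periodic and has finitely many periodic orbits.
\end{theorem}

For a word $w=i_1\cdots i_k$ in the letters $1,\ldots,n$, write $|w|=k$ and $\phi_w=\phi_{i_k}\circ\cdots\circ\phi_{i_1}$. The empty word $\varnothing$ corresponds to the identity. Define
\[
J_\varnothing=X,\qquad J_{wi}=\phi_i(J_w\cap X_i).
\]
Each $J_w$ is empty or a compact subinterval of $X$, possibly a point. Induction on $|v|$ gives, for all words $u$ and $v$,
\begin{equation}\label{nest}
J_{uv}\subset J_v\qquad\text{and}\qquad J_{uv}\subset\phi_v(J_u).
\end{equation}
If $J_w\neq\emptyset$, we say that $w$ is \emph{admissible} and that $J_w$ is an \emph{atom} of generation $|w|$. Let $\W_k$ be the set of admissible words of length $k$, and let $A_k=\bigcup_{w\in\W_k}J_w$. By \eqref{nest}, every block of consecutive letters of an admissible word is admissible, $\mu(J_w)\le\rho^{|w|}\mu(X)$, and $A_{k+1}\subset A_k$. By (H1), $f^k(X)\subset A_k$; in particular $\W_k\ne\emptyset$.

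\begin{lemma}\label{count}
$\lim_{k\to\infty}(\#\W_k)^{1/k}=1$.
\end{lemma}

\begin{proof}
Fix $L\ge1$. By (H2) and Lemma~\ref{null}, no cut is fixed by a map $\phi_v$ with $v\ne\varnothing$. So there is $k_0\ge 0$ such that
\[
\rho^{k_0}\mu(X)<|\phi_v(x_i)-x_i|\qquad\text{for every cut $x_i$ and every $v$ with } 1\le|v|\le L .
\]
Suppose that a cut $x_i$ lies in both $J_u$ and $J_{uv}$, where $|u|\ge k_0$ and $v\neq\varnothing$. By \eqref{nest}, both $x_i$ and $\phi_v(x_i)$ lie in $\phi_v(J_u)$, an interval of length at most $\rho^{k_0}\mu(X)$. Therefore $|v|>L$.

Call $u$ a \emph{fork} if $J_u$ contains a cut. By the previous paragraph, each cut lies in $J_u$ for at most $\lceil k/L\rceil$ prefixes $u$ of a given $w\in\W_k$ with $k_0\le|u|<k$. Hence at most
\[
t=k_0+(n-1)\lceil k/L\rceil
\]
proper prefixes of $w$ are forks. Record in order the letters of $w$ that follow these prefixes, and pad the record with $1$'s to length $t$. The record determines $w$, because an admissible word that is not a fork has only one admissible extension by a letter. Thus $\#\W_k\le n^t$, and so $\limsup_k(\#\W_k)^{1/k}\le n^{(n-1)/L}$. Now let $L\to\infty$.
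\end{proof}

\begin{lemma}\label{miss}
There is $N\ge1$ such that $A_N$ contains no cut.
\end{lemma}

\begin{proof}
By Lemma~\ref{count} there is $k\ge1$ with $\rho^k\,\#\W_k<1$, so $\Psi=\{\phi_w:w\in\W_k\}$ is highly contractive. Choose an integer $r$ with $X\subset[-r,r]$. Every $w\in\W_{mk}$ is a concatenation of $m$ words of $\W_k$, and $J_w\subset\phi_w([-r,r])$ by \eqref{nest}. Hence
\[
\bigcap_{m\ge1}A_{mk}\subset K(\Psi,r)\subset E .
\]
The sets $A_{mk}$ decrease and the finitely many cuts lie outside $E$, so some $A_{mk}$ contains no cut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ap}]
Let $N$ be as in Lemma~\ref{miss} and let $w\in\W_N$. Since $J_w$ contains no cut, it lies in a single $X_i$, and $f=\phi_i$ on $J_w$. By \eqref{nest}, $f(J_w)=J_{wi}\subset J_{w'}$, where $w'$ is $wi$ without its first letter. So $f$ is $\rho$-Lipschitz on each atom of generation $N$ and maps it into an atom of generation $N$.

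These atoms are finite in number. Given one of them, $J$, there are therefore such an atom $J'$ and integers $a\ge0$, $p\ge1$ with $f^a(J)\subset J'$ and $f^p(J')\subset J'$. The contraction $f^p|_{J'}$ has a fixed point $z$, and
\[
|f^{a+j}(x)-f^j(z)|\le\rho^j\mu(X)\qquad\text{for all } x\in J,\ j\ge0 .
\]
Thus $\omega(x)$ is the periodic orbit of $z$ for every $x\in J$. Since $f^N(X)\subset A_N$, every $\omega(x)$ with $x\in X$ is one of the finitely many periodic orbits so obtained. Every periodic orbit is among them, being the $\omega$-limit set of its own points.
\end{proof}

\section{An upper bound for the number of periodic orbits}\label{s:bound}

At the cut $x_i$, the one-sided limits of $f$ form the unordered pair $\{\phi_i(x_i),\phi_{i+1}(x_i)\}$. Let $\nu\le n-1$ be the number of distinct pairs that occur.

\begin{theorem}\label{bound}
The map $f$ has at most $\nu+1$ periodic orbits.
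\end{theorem}

\begin{proof}
Form a graph whose vertices are the periodic orbits of $f$, joining $\omega(\phi_i(x_i))$ to $\omega(\phi_{i+1}(x_i))$ for each cut $x_i$. It has at most $\nu$ edges, so it suffices to show that it is connected. Let $C(x)$ be the connected component of the vertex $\omega(x)$. We must show that $C$ is constant on $X$.

First observe that
\begin{equation}\label{inv}
C(\phi_i(x))=C(x)\qquad\text{for every } x\in X_i .
\end{equation}
Indeed, $\omega(f(x))=\omega(x)$. If $f(x)\ne\phi_i(x)$, then $x$ is a cut with one-sided limits $f(x)$ and $\phi_i(x)$, and an edge joins their $\omega$-limit sets.

We now prove by downward induction on $k$ that $C$ is constant on each atom of generation $k\le N$. For $k=N$, the proof of Theorem~\ref{ap} shows that $\omega$ itself is constant on each atom. Assume the claim for $k+1$ and let $w\in\W_k$. For each $i$, the function $C$ is constant on $J_{wi}=\phi_i(J_w\cap X_i)$, and hence on $J_w\cap X_i$ by \eqref{inv}. The nonempty sets $J_w\cap X_i$ cover the interval $J_w$, and consecutive ones share a cut. So $C$ is constant on $J_w$. The case $k=0$ completes the proof, since $J_\varnothing=X$.
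\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

If $I=[0,1)$, extend each $\phi_i$ to $\R$ by making it constant on $(-\infty,0]$ and on $[1,\infty)$. In either case, let $\rho\in(0,1)$ be a common Lipschitz constant and let $E$ be the exceptional set of $\Phi=\{\phi_1,\ldots,\phi_n\}$. The set $W=\mathring I\setminus E$ is full by Lemma~\ref{null}. Take $x_1<\cdots<x_{n-1}$ in $W$ and let $f$ be given by \eqref{pc}.

If $I=[0,1)$, set $f(1)=\phi_n(1)$. Then (H1) and (H2) hold on $X=[0,1]$, and all periodic orbits lie in $f(X)\subset(0,1)$. Theorems~\ref{ap} and~\ref{bound} give the result.

If $I=\R$, then for every large $r$ the cuts lie in $(-r,r)$ and $|\phi_i(0)|+\rho r\le r$ for all $i$. So $f$ maps $X=[-r,r]$ into itself, and Theorems~\ref{ap} and~\ref{bound} apply to $f|_X$. Any given point, and any finite collection of periodic orbits, lies in such an $X$. The result follows.\qed

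\section{Proof of Theorem \ref{affine}}\label{s:affine}

If $\lambda=0$, then $f_\delta$ takes at most $n$ values and the claim is clear. Suppose that $\lambda\neq0$, let $\rho=|\lambda|$, and let $E$ be the exceptional set of
\[
\Phi=\{z\mapsto\lambda z+b_i-q:\ 1\le i\le n,\ q\in\Z\}.
\]
Put $s=\delta/(1-\lambda)$, so that $\lambda s+\delta=s$. Each of the countably many numbers
\begin{equation}\label{cuts}
c_i-s,\qquad \frac{q-b_i-s}{\lambda}\qquad(1\le i\le n,\ q\in\Z)
\end{equation}
is a nonconstant affine function of $\delta$. Hence, for almost every $\delta$, none of them lies in $E$, and moreover $f(c_i)+\delta\notin\Z$ for $0\le i<n$. Fix such a $\delta$.

Extend $f_\delta$ to $[0,1]$ by continuity at $1$. Divide $[0,1]$ at $c_1,\ldots,c_{n-1}$ and at the finitely many \emph{wrapping points}, that is, the points $y\in(c_{i-1},c_i)$ at which $\lambda y+b_i+\delta$ is an integer. Inside each piece, $f_\delta(y)=\lambda y+b_i+\delta-q$ for fixed $i$ and $q$. By the choice of $\delta$, the map $f_\delta$ is right-continuous at $c_0,\ldots,c_{n-1}$. At a wrapping point its value is $0$ and its one-sided limits are $0$ and $1$.

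Now consider the conjugate map $g(z)=f_\delta(z+s)-s$ on $X=[-s,1-s]$. Its branches are of the form $z\mapsto\lambda z+b_i-q$, so (H1) holds. A wrapping point $y$ with $\lambda y+b_i+\delta=q$ becomes the cut $y-s=(q-b_i-s)/\lambda$. So all cuts of $g$ appear in \eqref{cuts}, and (H2) holds. The wrapping points all give the same pair of one-sided limits, $\{-s,1-s\}$, whence $\nu\le(n-1)+1$. By Theorems~\ref{ap} and~\ref{bound}, $g$ is asymptotically periodic and has at most $n+1$ periodic orbits.

Finally, every periodic point of $g$ is fixed by a composition of members of $\Phi$, and so lies in $E$ by Lemma~\ref{null}. Since $1-s=c_n-s\notin E$, no periodic orbit of the extended map $f_\delta$ passes through $1$. The conclusions therefore hold for $f_\delta$ on $[0,1)$.\qed

\begin{remark}
The same argument gives exceptional sets of Hausdorff dimension zero in both theorems. For $0<d\le1$, define $E_d$ as $E$ was defined, but using only the sets $\Psi\subset\mathscr C_k$ with $\rho^{kd}\,\#\Psi<1$. The covers in Lemma~\ref{null} show that $E_d$ has zero $d$-dimensional Hausdorff measure. So $E^*=\bigcap_d E_d$ has dimension zero, and it still contains the fixed points of all compositions. Lemma~\ref{count} uses only this last property. It allows us to choose $\rho^{kd}\,\#\W_k<1$ in the proof of Lemma~\ref{miss}, for any given $d$, and hence $\bigcap_k A_k\subset E^*$. Thus $E^*$ can replace $E$ throughout. This recovers \cite[Theorems A and B]{G} and removes the injectivity hypothesis from the latter.
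\end{remark}

\begin{thebibliography}{9}

\bibitem{B} Y. Bugeaud, \emph{Dynamique de certaines applications contractantes, lin\'eaires par morceaux, sur $[0,1)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993), 575--578.

\bibitem{BC} Y. Bugeaud and J.-P. Conze, \emph{Calcul de la dynamique de transformations lin\'eaires contractantes mod $1$ et arbre de Farey}, Acta Arith. \textbf{88} (1999), 201--218.

\bibitem{CB} E. Catsigeras and R. Budelli, \emph{Topological dynamics of generic piecewise continuous contractive maps in $n$ dimensions}, arXiv:1003.2674.

\bibitem{CGMU} E. Catsigeras, P. Guiraud, A. Meyroneinc and E. Ugalde, \emph{On the asymptotic properties of piecewise contracting maps}, Dyn. Syst. \textbf{31} (2016), 107--135; arXiv:1108.1501.

\bibitem{G} J. P. Gaiv\~ao, \emph{Hausdorff dimension of the exceptional set of interval piecewise affine contractions}, arXiv:2211.14140.

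\bibitem{GN} J. P. Gaiv\~ao and A. Nogueira, \emph{Dynamics of piecewise increasing contractions}, arXiv:2007.08014.

\bibitem{GP} J. P. Gaiv\~ao and B. Pires, \emph{Multi-dimensional piecewise contractions are asymptotically periodic}, arXiv:2405.08444.

\bibitem{NPR} A. Nogueira, B. Pires and R. A. Rosales, \emph{Topological dynamics of piecewise $\lambda$-affine maps}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1876--1893; arXiv:1605.03470.

\end{thebibliography}

\end{document}
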